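\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Subnormal solutions and Lommel functions]{Subnormal solutions of
non-homogeneous periodic ODEs and Lommel functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiang and Yu proved that $f''+(\e^{2z}-\nu^2)f=\sigma\e^{(\mu+1)z}$,
$\sigma\ne0$, has a subnormal solution exactly when $\mu+\nu$ or $\mu-\nu$
is an odd positive integer, the solution being a degenerate Lommel
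function. We give a short proof that uses the recurrence of the Lommel
functions, Cauchy's inequality and linear algebra. It needs no asymptotic
expansions, continuation formulae or Nevanlinna theory. The same argument
gives a necessary and sufficient condition for their general equation, with
any number of exponential terms on the right and no restriction on the
exponents. Their statement for several terms is false in some cases, and we
determine exactly when it holds.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction and main results}

Consider the periodic equation
\begin{equation}\label{E:GS}
f''+P(\e^z)f'+Q(\e^z)f=R_1(\e^z)+R_2(\e^{-z}),
\end{equation}
in which $P,Q,R_1,R_2$ are polynomials and at least one of $P,Q$ is
non-constant. Its solutions of exceptionally slow growth were studied by
Frei \cite{Fr} and Wittich \cite{Wi} in the homogeneous case, and by
Gundersen and Steinbart \cite{GS} in general. For later work see
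\cite{HCL} and the survey \cite[\S4.2]{HITW}.

Write $M(r,f)=\max_{|z|\le r}|f(z)|$. An entire function $f$ is
\emph{subnormal} if
\begin{equation}\label{E:subnormal}
\log^+\log^+M(r,f)=o(r)\qquad(r\to+\infty).
\end{equation}
It is equivalent to require $\log^+T(r,f)=o(r)$, because
$T(r,f)\le\log^+M(r,f)\le 3T(2r,f)$ \cite[Theorem 1.6]{Ha}. Functions of
finite order are subnormal, and subnormality is preserved by sums, products
and substitutions $z\mapsto az+b$. By an \emph{exponential sum} we mean a
finite linear combination, with constant coefficients, of functions
$\e^{\lambda z}$, $\lambda\in\mathbf C$.

The following result of \cite{GS} is the background to the problem. It is
not used below.

\begin{theoremA}
When $\deg P<\deg Q$, each subnormal solution of \eqref{E:GS} is a
polynomial in $\e^z$ and $\e^{-z}$.
\end{theoremA}

Chiang and Yu \cite{CY} found a family of equations, with arbitrary complex
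exponents on the right, for which the subnormal solutions can be identified
by means of the Bessel functions $J_\nu,Y_\nu$ and the Lommel function
$S_{\mu,\nu}$. Fix $\nu\in\mathbf C$. Call $\mu\in\mathbf C$
\emph{degenerate} if $\mu+\nu$ or $\mu-\nu$ equals $2p+1$ for an integer
$p\ge0$, and put
\[
c_0(\mu)=1,\qquad c_k(\mu)=\prod_{m=1}^k\big[(\mu-2m+1)^2-\nu^2\big].
\]
We first state the basic case, which is \cite[Theorem 1.2]{CY}.

\begin{theorem}\label{T:special}
Let $\mu,\sigma\in\mathbf C$ with $\sigma\neq0$.
\begin{enumerate}
\item[(a)] The solutions of $f''+(\e^{2z}-\nu^2)f=\sigma\e^{(\mu+1)z}$ are
the functions
\[
f(z)=AJ_\nu(\e^z)+BY_\nu(\e^z)+\sigma S_{\mu,\nu}(\e^z),
\qquad A,B\in\mathbf C.
\]
\item[(b)] Such a solution is subnormal if and only if $A=B=0$ and $\mu$ is
degenerate. In that case, with $p$ as above,
\begin{equation}\label{E:finite}
S_{\mu,\nu}(\zeta)=\sum_{k=0}^{p}(-1)^kc_k(\mu)\,\zeta^{\mu-1-2k}.
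\end{equation}
\end{enumerate}
\end{theorem}

The general equation of \cite{CY} is
\begin{equation}\label{E:general}
f''+2Nf'+\big[L^2M^2\e^{2Mz}+N^2-\nu^2M^2\big]f
=\sum_{j=1}^n\sigma_jL^{\mu_j+1}M^2\e^{[M(\mu_j+1)-N]z},
\end{equation}
where all parameters are complex and $LM\ne0$. We fix any value $\ell$ of
$\log L$ and use it for the powers of $L$. A multivalued function of
$\zeta=L\e^{Mz}$ is made entire in $z$ by taking $\log\zeta=Mz+\ell$.

According to \cite[Theorem 1.4(b)]{CY}, if the $\mu_j$ have distinct real
parts, then a subnormal solution can exist only when every $\mu_j$ with
$\sigma_j\ne0$ is degenerate. \emph{This is false as stated for $n\ge2$.}
The function $f(z)=\e^z$ satisfies
\begin{equation}\label{E:counter}
f''+\e^{2z}f=\e^z+\e^{3z},
\end{equation}
which is \eqref{E:general} with $L=M=\sigma_1=\sigma_2=1$, $N=\nu=0$,
$\mu_1=0$ and $\mu_2=2$. Neither $0$ nor $2$ is degenerate here. The correct
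criterion involves the entire function
\begin{equation}\label{E:kappa}
\kappa(\mu)=\frac{2^\mu\e^{-\mu\pi i/2}}
{\Gamma\big(\frac{1-\mu-\nu}{2}\big)\,\Gamma\big(\frac{1-\mu+\nu}{2}\big)},
\end{equation}
whose zeros are precisely the degenerate $\mu$. It requires no hypothesis on
the $\mu_j$ or the $\sigma_j$.

\begin{theorem}\label{T:main}
\leavevmode
\begin{enumerate}
\item[(a)] The solutions of \eqref{E:general} are the functions
\begin{equation}\label{E:solution}
f(z)=\e^{-Nz}\Big[AJ_\nu(L\e^{Mz})+BY_\nu(L\e^{Mz})
+\sum_{j=1}^n\sigma_jS_{\mu_j,\nu}(L\e^{Mz})\Big],
\end{equation}
with $A,B\in\mathbf C$.
\item[(b)] Such a solution is subnormal if and only if $A=B=0$ and
\begin{equation}\label{E:criterion}
\sum_{j:\ \mu_j\in\Lambda}\sigma_j\kappa(\mu_j)=0
\qquad\text{for every coset $\Lambda$ of $2\mathbf Z$ in $\mathbf C$.}
\end{equation}
In that case $f$ is an exponential sum.
\end{enumerate}
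\end{theorem}

This gives the conclusion of \cite[Theorem 1.4(b)]{CY} for every set of
exponents for which it is valid.

\begin{corollary}\label{C:CY}
Suppose that there are no indices $i\ne j$ for which $\mu_i$ and $\mu_j$ are
both non-degenerate and $\mu_i-\mu_j\in2\mathbf Z$. Then \eqref{E:solution}
is subnormal if and only if $A=B=0$ and every $\mu_j$ with $\sigma_j\ne0$ is
degenerate. The corresponding $S_{\mu_j,\nu}$ are then given by
\eqref{E:finite}. If such indices do exist, the equivalence fails for some
choice of $\sigma_1,\dots,\sigma_n$.
\end{corollary}

We also recover \cite[Theorem 1.7]{CY}.

\begin{theorem}\label{T:lommel}
For any branch of $S_{\mu,\nu}$, the entire function $S_{\mu,\nu}(\e^z)$ has
finite order if and only if $\mu$ is degenerate. It is then given by
\eqref{E:finite} with $\zeta=\e^z$.
\end{theorem}

The proof in \cite{CY} continues $S_{\mu,\nu}$ to every branch, with
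separate formulae for the regular subscripts and for three kinds of singular
ones. It then estimates the resulting Hankel and Lommel functions
asymptotically. The sequel \cite{CY2}, on zeros of solutions, relies on the
same formulae. We estimate no special function and treat all subscripts at
once. The differential equation alone shows that a subnormal solution is an
exponential sum. Everything else follows by applying the differential
operator to a single exponential.

The ingredients have a history. Comparing a solution with its translate by a
period, and expanding a Floquet solution in a Laurent series, are standard
devices in this subject; see \cite{Fr,Wi,GS}. Proposition~\ref{P:sum} is an
analogue of Theorem~A for complex exponents, and its homogeneous case is
contained in \cite{Wi}. The change of variables in \S2 is taken from
\cite{CY} and goes back to Lommel. Finally,
$i\pi^2\e^{\nu\pi i/2}\kappa(\mu)$ is the constant $K_+$ of
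\cite[Lemma 3.3]{CY}. None of the results of these papers is assumed here.

Section 2 normalizes the equation and \S3 records the recurrence. The main
argument is in \S4, and \S5 deduces the other statements. Examples and
remarks follow in \S\S6--7.

\section{\bf The Lommel transformation and a proof of
Theorem \ref{T:main}(a)}

Put $w=Mz+\ell$ and $f(z)=\e^{-Nz}g(w)$. Then $f$ is subnormal if and only
if $g$ is, and the same holds for being an exponential sum. Since
$f''+2Nf'+N^2f=M^2\e^{-Nz}g''(w)$, equation \eqref{E:general} becomes
\begin{equation}\label{E:normal}
\cD g:=g''+(\e^{2w}-\nu^2)g=R,\qquad
R(w):=\sum_{j=1}^n\sigma_j\e^{(\mu_j+1)w}.
\end{equation}
If $g(w)=y(\zeta)$ with $\zeta=\e^w$, then
$\cD g=\zeta^2y''+\zeta y'+(\zeta^2-\nu^2)y$. The functions $J_\nu,Y_\nu$
form a basis of the kernel of this Bessel operator, and the operator sends
$S_{\mu,\nu}$ to $\zeta^{\mu+1}$ \cite[\S\S10.7--10.73]{Wa}. So the
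solutions of \eqref{E:normal} are
\begin{equation}\label{E:g}
g(w)=AJ_\nu(\e^w)+BY_\nu(\e^w)+\sum_{j=1}^n\sigma_jS_{\mu_j,\nu}(\e^w),
\end{equation}
which is \eqref{E:solution}. \qed

\section{\bf The recurrence for the Lommel functions}

We need just one more property of $S_{\mu,\nu}$, the classical recurrence
\cite[\S10.72]{Wa}
\begin{equation}\label{E:recS}
S_{\mu+2,\nu}(\zeta)+\big[(\mu+1)^2-\nu^2\big]S_{\mu,\nu}(\zeta)
=\zeta^{\mu+1},
\end{equation}
valid for all $\mu$ and $\nu$. It can be read off from the definition, which
is
\begin{align*}
S_{\mu,\nu}(\zeta)={}&\sum_{m=0}^\infty
\frac{(-1)^m\zeta^{\mu+1+2m}}{\prod_{l=0}^m[(\mu+2l+1)^2-\nu^2]}\\
&+2^{\mu-1}\Gamma\big(\tfrac{\mu-\nu+1}2\big)
\Gamma\big(\tfrac{\mu+\nu+1}2\big)
\Big[J_\nu(\zeta)\sin\tfrac{(\mu-\nu)\pi}2
-Y_\nu(\zeta)\cos\tfrac{(\mu-\nu)\pi}2\Big].
\end{align*}
The series satisfies \eqref{E:recS} term by term, and the second line is
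multiplied by $-[(\mu+1)^2-\nu^2]$ when $\mu$ increases by $2$. If $\mu+\nu$
or $\mu-\nu$ is an odd negative integer, $S_{\mu,\nu}$ is defined as the
limit in $\mu$ \cite[\S10.73]{Wa}, so \eqref{E:recS} persists.

Likewise, $\Gamma(x+1)=x\Gamma(x)$ gives
\begin{equation}\label{E:reck}
\kappa(\mu+2)+\big[(\mu+1)^2-\nu^2\big]\kappa(\mu)=0.
\end{equation}
Iterating the two recurrences, we get for every integer $m\ge0$
\begin{align}
S_{\mu,\nu}(\zeta)&=\sum_{k=0}^{m-1}(-1)^kc_k(\mu)\zeta^{\mu-1-2k}
+(-1)^mc_m(\mu)S_{\mu-2m,\nu}(\zeta),\label{E:itS}\\
\kappa(\mu)&=(-1)^mc_m(\mu)\,\kappa(\mu-2m).\label{E:itk}
\end{align}

Let $\cE$ be the space of exponential sums in $w$. It has the basis
$E_\mu(w)=\e^{(\mu+1)w}$, $\mu\in\mathbf C$. Define a linear map $\cS$ on
$\cE$ and, for each coset $\Lambda$ of $2\mathbf Z$, a linear functional
$\Phi_\Lambda$ on $\cE$, by
\[
\cS E_\mu=S_{\mu,\nu}(\e^w),\qquad
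\Phi_\Lambda E_\mu=\begin{cases}\kappa(\mu),&\mu\in\Lambda,\\
0,&\mu\notin\Lambda.\end{cases}
\]

\begin{lemma}\label{L:algebra}
If $g\in\cE$, then $\cS\cD g=g$ and $\Phi_\Lambda\cD g=0$.
\end{lemma}

\begin{proof}
We have $\cD E_\mu=E_{\mu+2}+[(\mu+1)^2-\nu^2]E_\mu$. So for $g=E_\mu$ the
two assertions are \eqref{E:recS} and \eqref{E:reck}. The general case
follows by linearity.
\end{proof}

\section{\bf Proof of Theorem \ref{T:main}(b)}

Let $\tau g(w)=g(w+\pi i)$. The operator $\tau$ is invertible, commutes with
$\cD$ and preserves subnormality. We first treat its eigenfunctions.

\begin{lemma}\label{L:floquet}
Suppose that $g$ is subnormal, $\cD g\in\cE$ and
$\tau g=\e^{\lambda\pi i}g$ for some $\lambda\in\mathbf C$. Then $g\in\cE$.
\end{lemma}

\begin{proof}
The subnormal function $h(w)=\e^{-\lambda w}g(w)$ has period $\pi i$, so it
has a Laurent expansion $h(w)=\sum_{k\in\mathbf Z}a_k\e^{2kw}$ that
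converges everywhere. Differentiating termwise,
\[
\e^{-\lambda w}\cD g=\sum_{k\in\mathbf Z}(q_ka_k+a_{k-1})\e^{2kw},
\qquad q_k=(\lambda+2k)^2-\nu^2.
\]
The left side is an exponential sum of period $\pi i$, hence a finite
combination of the $\e^{2kw}$. So there is an integer $k_0\ge1$ such that
\[
a_{k-1}=-q_ka_k\quad\text{and}\quad 1\le|q_k|\le5k^2
\qquad\text{for }|k|\ge k_0 .
\]

If $k\le-k_0$, then $|a_k|\le|a_{k-1}|\le|a_{k-2}|\le\cdots$. These numbers
tend to $0$ because the series converges at $w=0$. Thus $a_k=0$.

If $k>k_0$, then $|a_{k_0}|=|q_{k_0+1}\cdots q_k\,a_k|\le(5k^2)^k|a_k|$.
Define $t>0$ by $\e^{2t}=10k^2$. Cauchy's inequality gives
\begin{equation}\label{E:cauchy}
2^k|a_{k_0}|\le|a_k|\e^{2kt}\le\max_{0\le y\le\pi}|h(t+iy)|\le M(t+\pi,h).
\end{equation}
Since $t=\log k+O(1)$ and $h$ is subnormal, the right side is at most
$\e^{\sqrt k}$ for large $k$. Therefore $a_{k_0}=0$, and the recurrence
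gives $a_k=0$ for all $k\ge k_0$.
\end{proof}

\begin{proposition}\label{P:sum}
If $g$ is subnormal and $\cD g\in\cE$, then $g\in\cE$.
\end{proposition}

\begin{proof}
The subnormal solutions of $\cD u=0$ form a $\tau$-invariant space of
dimension at most $2$. If this space were non-zero, it would contain an
eigenvector $u\neq0$ of $\tau$. Then $u\in\cE$ by Lemma~\ref{L:floquet}, and
$u=\cS\cD u=0$ by Lemma~\ref{L:algebra}, a contradiction. So $\cD$ is
injective on subnormal functions.

Let $W$ be the span of the finitely many exponentials that occur in $\cD g$,
and let $V$ be the space of subnormal $u$ with $\cD u\in W$. Both spaces are
$\tau$-invariant, and $\tau$ is diagonalizable on $W$. As $\cD$ embeds $V$
in $W$ and commutes with $\tau$, the operator $\tau$ is also diagonalizable
on $V$. Thus $g$ is a finite sum of eigenvectors lying in $V$. Each of them
belongs to $\cE$ by Lemma~\ref{L:floquet}.
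\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(b)}]
Suppose that the function $g$ in \eqref{E:g} is subnormal. By
Proposition~\ref{P:sum} it lies in $\cE$, so Lemma~\ref{L:algebra} gives
\[
g=\cS R=\sum_{j=1}^n\sigma_jS_{\mu_j,\nu}(\e^w)
\qquad\text{and}\qquad \Phi_\Lambda R=0\ \text{ for every }\Lambda.
\]
The first identity says that $A=B=0$. The second is \eqref{E:criterion}.

Conversely, assume $A=B=0$ and \eqref{E:criterion}. Given a coset $\Lambda$,
choose $\mu_0\in\Lambda$ with real part so negative that
$\kappa(\mu_0)\ne0$ and each $\mu_j\in\Lambda$ equals $\mu_0+2m_j$ for an
integer $m_j\ge0$. By \eqref{E:itS} and \eqref{E:itk},
\[
S_{\mu_j,\nu}(\e^w)=\sum_{k=0}^{m_j-1}(-1)^kc_k(\mu_j)\e^{(\mu_j-1-2k)w}
+\frac{\kappa(\mu_j)}{\kappa(\mu_0)}S_{\mu_0,\nu}(\e^w).
\]
Multiply by $\sigma_j$ and sum over the $j$ with $\mu_j\in\Lambda$. The
terms in $S_{\mu_0,\nu}$ cancel by \eqref{E:criterion}. Adding over the
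cosets, we see that $g$ is an exponential sum, and so is subnormal.
\end{proof}

\section{\bf Proofs of the remaining results and a consequence}

\begin{proof}[Proof of Corollary \ref{C:CY} and Theorem \ref{T:special}]
Under the hypothesis of the corollary, each sum in \eqref{E:criterion} has
at most one non-zero term. So \eqref{E:criterion} says that
$\kappa(\mu_j)=0$ whenever $\sigma_j\ne0$. If $\mu+\nu$ or $\mu-\nu$ equals
$2p+1$, then $c_{p+1}(\mu)=0$, and \eqref{E:itS} with $m=p+1$ is
\eqref{E:finite}.

If the hypothesis fails for $i$ and $j$, take $\sigma_i=\kappa(\mu_j)\neq0$,
$\sigma_j=-\kappa(\mu_i)\neq0$, and the other coefficients zero. Then
\eqref{E:criterion} holds although $\mu_i$ and $\mu_j$ are not degenerate.

Theorem~\ref{T:special} is the case $n=L=M=1$, $N=\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lommel}]
Changing the branch translates $z$ by a multiple of $2\pi i$, which does not
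affect the order. If $S_{\mu,\nu}(\e^z)$ has finite order, it is subnormal,
so $\mu$ is degenerate by Theorem~\ref{T:special}. The converse follows from
\eqref{E:finite}.
\end{proof}

The Struve function is
$\mathbf H_\nu=Y_\nu+2^{1-\nu}\pi^{-1/2}\Gamma(\nu+\frac12)^{-1}S_{\nu,\nu}$.
Thus $\mathbf H_\nu(\e^z)$ has the form \eqref{E:solution} with $B=1$, and
we recover \cite[Corollary 5.1]{CY}.

\begin{corollary}
There is no $\nu$ for which $\mathbf H_\nu(\e^z)$ is subnormal.
\end{corollary}

\section{\bf Quantization-type results and examples}

\begin{example}
Take $n=1$, $L=2$, $M=\frac12$, $N=0$ and $K=\nu^2/4$. For $\sigma\ne0$, the
equation
\[
f''+(\e^z-K)f=\sigma2^{\mu-1}\e^{(\mu+1)z/2}
\]
has a subnormal solution exactly when $K=(2p+1-\mu)^2/4$ for an integer
$p\ge0$. For $\mu=1,0,-1$ this gives $K=p^2$, $(2p+1)^2/4$ and $(p+1)^2$
respectively, as in \cite[Theorem 6.1]{CY}.
\end{example}

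\begin{example}
Consider $f''+(\e^{2z}-\nu^2)f=\e^z+\e^{3z}$. The only non-empty sum in
\eqref{E:criterion} is
\[
\kappa(0)+\kappa(2)=\nu^2\kappa(0)=\frac{\nu^2}{\pi}\cos\frac{\nu\pi}{2}.
\]
So a subnormal solution exists exactly when $\nu$ is an odd integer or zero.
For odd $\nu$ both Lommel functions degenerate; for instance, $\nu=1$ gives
$f=\e^{-z}+\e^z$. For $\nu=0$ neither degenerates, but
$S_{0,0}(\zeta)+S_{2,0}(\zeta)=\zeta$, and we obtain \eqref{E:counter}.
\end{example}

\section{\bf Concluding remarks}

The cancellation in \eqref{E:counter} is missed in \cite[\S4]{CY} at the
step where one summand is moved to another branch while the others stay
fixed. A change of branch is a translation of $z$. It preserves subnormality
when applied to the whole sum, but need not do so when applied to one term.
The case $n=1$ is unaffected. Since $\e^z$ has no zeros, \eqref{E:counter}
also shows that the criterion in \cite[Theorem 1.3]{CY2} for a finite
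exponent of convergence of zeros needs a further hypothesis when $n\ge2$.

Our argument uses less than \eqref{E:subnormal}. The entire functions with
$\log^+M(r,g)=o(\e^r)$ form a vector space that is closed under translation
and under multiplication by exponentials. For them the right side of
\eqref{E:cauchy} is at most $\e^{o(k)}$, which suffices. Hence every
solution of \eqref{E:general} with $\log^+M(r,f)=o(\e^{|M|r})$ is already an
exponential sum. The solution $J_0(\e^z)$ of $f''+\e^{2z}f=0$ shows that $o$
cannot be replaced by $O$.

\end{document}
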